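\documentclass[letterpaper,12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\def\Br{{\rm Br}}
\def\Pic{{\rm Pic}}
\def\Gal{{\rm Gal}}
\def\Hom{{\rm Hom}}
\def\Kum{{\rm Kum}}
\def\Nm{{\rm N}}
\def\dv{{\rm div}}
\def\val{{\rm val}}
\def\H{{\rm H}}
\def\et{{\rm\acute et}}
\def\ov{\overline}
\def\lra{\longrightarrow}
\def\Ga{\Gamma}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\G{{\bf G}}
\def\O{{\cal O}}

\title{The Brauer group of Kummer surfaces and norms of rational functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\baselineskip=15pt
\maketitle

\section*{Introduction}

The transcendental part of the Brauer group is usually the least accessible
ingredient of the Brauer--Manin obstruction on a K3 surface. For Kummer
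surfaces, a theorem of Skorobogatov and Zarhin transfers most of the problem
to an abelian surface. The purpose of this note is to give a short proof
of their theorem.

Throughout, $k$ is a field of characteristic zero, $\ov k$ is an algebraic
closure of $k$, and $\Ga=\Gal(\ov k/k)$. For a variety $V$ over $k$ put
$\ov V=V\times_k\ov k$ and $\Br(V)=\H^2_\et(V,\G_m)$, and let $\Br_1(V)$
be the kernel of $\Br(V)\to\Br(\ov V)$. A subscript $n$ denotes $n$-torsion.
Let $X=\Kum(A)$ be the Kummer surface of an abelian surface $A$ over $k$.
The theorem in question \cite[Thm.~2.4]{SZ12} says that the natural map
$$\Br(X)_n/\Br_1(X)_n\lra\Br(A)_n/\Br_1(A)_n$$
is injective for all $n$ and bijective for odd $n$, and that
$\Br(X)/\Br_1(X)$ and $\Br(A)/\Br_1(A)$ have the same odd torsion.

In \cite{SZ12} one first shows that $\Br(\ov X)\to\Br(\ov A)$ is an
isomorphism. This uses purity, the Hochschild--Serre spectral sequence
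of the \'etale double covering obtained by deleting the sixteen exceptional
curves, Grothendieck's structure theorem for the geometric Brauer group,
and the Betti and Picard numbers of $\ov X$. Classes of odd order are then
split into eigenvectors of $\iota=[-1]$, and the invariant ones are descended
by \cite[Thm.~1.4]{ISZ}, whose proof uses a second spectral sequence.
The later treatments of Kummer varieties \cite[Prop.~2.7]{SZ17} and of
quotients by an automorphism of order three \cite{Na} follow the same route.

We work directly with the norm $g(x)\mapsto g(x)g(-x)$.
In Section \ref{s1} we represent a class in the kernel of
$\Br(\ov X)\to\Br(\ov A)$ by a quaternion algebra, and split this algebra by
writing one rational function as a norm (Proposition \ref{inj}).
In Section \ref{s2} the norm provides a map from $\Br(A)$ to $\Br(X)$
which inverts pull-back on transcendental classes up to a factor of $2$.
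This proves the theorem, and shows in addition that the cokernel is killed
by $2$ for every $n$ (Theorem \ref{main}). The isomorphism over $\ov k$
is now a consequence (Corollary \ref{geom}). Neither spectral sequence
is used, nor the N\'eron--Severi group, nor any computation along the
exceptional curves, nor the fact that $X$ is a K3 surface. Purity enters
only through the invariance of the Brauer group under blowing up, which
is needed to define the map in the theorem.

The ingredients have the following origins. The property of divisor
classes behind Lemma \ref{fac} is the vanishing of
$\H^1(\Z/2,\Pic(\ov A))$, which is also the key to injectivity in
\cite[Prop.~1.3]{SZ12}; compare Beauville's description of the kernel
for \'etale cyclic coverings \cite[Prop.~4.1]{Be}. Testing a cyclic algebra
by asking whether a divisor is a norm is a familiar device in computations
of algebraic Brauer groups, see e.g. \cite{Bri}. We apply it to a geometric
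involution in place of an extension of the ground field.
The map of Lemma \ref{norm} is the usual corestriction
\cite[\S 3.8]{CTS}, which also occurs in the proof of \cite[Thm.~1.4]{ISZ},
and the formula in that lemma is the analogue of a classical identity
of group cohomology. Lemma \ref{triv} is well known, and is proved
as in \cite{SZ12}. No result of \cite{SZ12}, \cite{SZ17} or \cite{ISZ}
is assumed in our proofs.

\section{Even functions and quaternion algebras over an algebraically
closed field} \label{s1}

Let $\sigma:A'\to A$ be the blowing-up of $A_2$, the fixed locus of $\iota$.
The involution $\iota$ lifts to $A'$, and $X=\Kum(A)$ is the smooth surface
$A'/\iota$. The quotient map $\pi:A'\to X$ is finite of degree $2$, and
is \'etale on $A\setminus A_2$. Over $k$ and over $\ov k$ the map $\sigma^*$
is an isomorphism of Brauer groups \cite[III, Cor.~7.2]{Gr}, and it commutes
with $\iota^*$. We therefore identify $\Br(A)$ with $\Br(A')$, and so obtain
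$$\pi^*:\Br(X)\lra\Br(A).$$

In the rest of this section $k=\ov k$. We shall use three textbook facts.

\medskip

\noindent{\bf (a)} Let $L=K(\sqrt d)$ be a quadratic extension of fields of
characteristic zero. Every element of the kernel of $\Br(K)\to\Br(L)$ is the
class of a quaternion algebra $(d,f)$ with $f\in K^*$. This class is unchanged
if $d$ is multiplied by a square in $K^*$, and is zero if $f$ is a norm
from $L$. See \cite[\S\S 1.1, 4.7]{GS}.

\smallskip

\noindent{\bf (b)} If $V$ is a smooth integral variety, then $\Br(V)$ injects
into $\Br(k(V))$, and its elements have trivial residue at each prime divisor
of $V$. If such a divisor has valuation $\val$ and function field $\kappa$,
and $\val(d)=0$, then the residue of $(d,f)$ is the class of $d^{\val(f)}$
in $\kappa^*/\kappa^{*2}$. See \cite[Example III.2.22]{EC} and
\cite[\S 1.4]{CTS}.

\smallskip

\noindent{\bf (c)} For $c\in\Pic(A)$ and $a\in A(k)$ put
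$\varphi_c(a)=t_a^*c-c$, where $t_a$ is translation by $a$. The group
$\Pic^0(A)=\{c\,|\,\varphi_c=0\}$ is divisible, $\iota^*$ acts on it as $-1$,
and every $\varphi_c$ is a homomorphism $A(k)\to\Pic^0(A)$.
See \cite[\S 8]{Mu}.

\begin{lem} \label{fac}
Let $f\in k(A)^*$. If $\dv(f)=D+\iota^*D$ for some divisor $D$ on $A$, then
$f=g\cdot\iota^*g$ for some $g\in k(A)^*$.
\end{lem}
{\em Proof} The class $c$ of $D$ satisfies $\iota^*c=-c$. Such a class lies
in $\Pic^0(A)$. Indeed, (c) and the relation $t_a\circ\iota=\iota\circ t_{-a}$
give
$$-\varphi_c(a)=\iota^*\varphi_c(a)=\varphi_{-c}(-a)=\varphi_c(a),$$
so $\varphi_c$ vanishes on $2A(k)=A(k)$.

By (c) we can now write $c=2e=e-\iota^*e$ with $e\in\Pic^0(A)$, that is,
$$D=E-\iota^*E+\dv(h)$$
for a divisor $E$ and a function $h\in k(A)^*$. Then $h\cdot\iota^*h$ has
divisor $D+\iota^*D$, so $f=\lambda\, h\cdot\iota^*h$ with $\lambda\in k^*$.
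Take $g=\sqrt\lambda\,h$. QED

\begin{prop} \label{inj}
If $k$ is algebraically closed, then $\pi^*:\Br(X)\to\Br(A)$ is injective.
\end{prop}
{\em Proof} Put $L=k(A)$ and $K=L^\iota=k(X)$. Let $\alpha\in\Br(X)\subset\Br(K)$
be such that $\pi^*\alpha=0$. By (a) we have $\alpha=(d,f)$, where
$L=K(\sqrt d)$ and $f\in K^*$, and it suffices to show that $f$ satisfies
the hypothesis of Lemma \ref{fac}. Since $\iota^*f=f$, the multiplicities
of $f$ along a prime divisor $C\subset A$ and along $\iota(C)$ are equal.
So we only have to check that $\val_C(f)$ is even when $\iota(C)=C$.

As $\iota$ has finitely many fixed points, it acts non-trivially on $k(C)$.
Choose $u\in\O_{A,C}$ such that $w=u-\iota^*u$ has non-zero restriction
$w_C\in k(C)$. Then $\iota^*w=-w$, so $w/\sqrt d\in K^*$ and $\alpha=(w^2,f)$.
Because $\pi$ is \'etale at the generic point of $C$, the restriction of
$\val_C$ to $K$ is the normalised valuation of a prime divisor of $X$.
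The function field $\kappa\subset k(C)$ of this divisor consists of
$\iota$-invariant functions, so it does not contain $\pm w_C$. Thus $w_C^2$
is not a square in $\kappa$. But $(w_C^2)^{\val_C(f)}$ is a square
in $\kappa$ by (b). Hence $\val_C(f)$ is even. QED

\section{Transcendental Brauer groups of abelian and Kummer surfaces}
\label{s2}

Now let $k$ be any field of characteristic zero.

\begin{lem} \label{norm}
There is a homomorphism $\Nm:\Br(A)\to\Br(X)$ such that
$\pi^*\Nm(\beta)=\beta+\iota^*\beta$ for all $\beta\in\Br(A)$.
\end{lem}
{\em Proof} Since $X=A'/\iota$, the \'etale sheaf $\G_m$ on $X$ is the
subsheaf of $\iota$-invariant sections of $\pi_*\G_m$. Hence the endomorphism
$u\mapsto u\cdot\iota^*u$ of $\pi_*\G_m$ factors as
$$\pi_*\G_m\lra\G_m\lra\pi_*\G_m.$$
Direct image under a finite morphism is exact \cite[Cor.~II.3.6]{EC}, so
$\H^2_\et(X,\pi_*\G_m)=\Br(A')=\Br(A)$, compatibly with $\iota^*$.
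Apply $\H^2_\et(X,-)$. The first arrow defines $\Nm$, the second induces
$\pi^*$, and their composition induces $1+\iota^*$. QED

\medskip

The last fact we need is the standard description of the cohomology of
an abelian variety \cite[\S 15]{Mi}.

\medskip

\noindent{\bf (d)} For every $n\geq 1$ we have
$\H^1_\et(\ov A,\Z/n)=\Hom(T,\Z/n)$, where
$T=\varprojlim A_m(\ov k)$ is a free $\widehat\Z$-module of finite rank,
and $\H^2_\et(\ov A,\Z/n)$ is generated by cup-products of classes
of degree $1$.

\begin{lem} \label{triv}
The involution $\iota^*$ is the identity on $\Br(\ov A)$.
\end{lem}
{\em Proof} By (d) it acts as $-1$ on $\H^1_\et(\ov A,\Z/n)$, and hence as
$+1$ on $\H^2_\et(\ov A,\Z/n)\simeq\H^2_\et(\ov A,\mu_n)$. By the Kummer
sequence the last group maps onto $\Br(\ov A)_n$. Finally, $\Br(\ov A)$
is a torsion group, being a subgroup of the Brauer group of a field. QED

\begin{theo} \label{main}
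Let $X$ be the Kummer surface of an abelian surface $A$ over a field
of characteristic zero, and let $n\geq1$. Each of the maps
$$\Br(X)_n/\Br_1(X)_n\to\Br(A)_n/\Br_1(A)_n,\qquad
\Br(X)/\Br_1(X)\to\Br(A)/\Br_1(A)$$
induced by $\pi^*$ is injective, with cokernel killed by $2$.
In particular, the first map is an isomorphism when $n$ is odd, and the second
restricts to an isomorphism between the subgroups of elements of odd order.
\end{theo}
{\em Proof} Both maps are restrictions of $\pi^*:\Br(\ov X)\to\Br(\ov A)$
to subgroups, so they are injective by Proposition \ref{inj}.
For $\beta\in\Br(A)$, Lemmas \ref{norm} and \ref{triv} give
$$\pi^*\Nm(\beta)-2\beta=\iota^*\beta-\beta\ \in\ \Br_1(A).$$
If $\beta$ is killed by $n$, then so are $\Nm(\beta)$ and $\iota^*\beta-\beta$.
Thus both cokernels are killed by $2$. An element of odd order in either
target is a multiple of its double, so it lies in the image; by injectivity
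its preimage has the same order. QED

\medskip

We also recover \cite[Prop.~1.3]{SZ12}, in the form in which it is
usually applied.

\begin{cor} \label{geom}
The map $\pi^*:\Br(\ov X)\to\Br(\ov A)$ is an isomorphism of $\Ga$-modules.
\end{cor}
{\em Proof} It is $\Ga$-equivariant because $\pi$ and $\sigma$ are defined
over $k$. By Theorem \ref{main} over $\ov k$, it is injective and its image
contains $2\,\Br(\ov A)$. By (d), the surjection $\Z/2n\to\Z/n$ induces
a surjection on $\H^1_\et(\ov A,-)$, and hence on $\H^2_\et(\ov A,-)$.
Over $\ov k$ we can identify it with the squaring map $\mu_{2n}\to\mu_n$.
The Kummer sequence then gives $\Br(\ov A)_n=2\,\Br(\ov A)_{2n}$ for all $n$,
so that $2\,\Br(\ov A)=\Br(\ov A)$. QED

\medskip

\noindent{\bf Remark 1} The cokernels in Theorem \ref{main} can be non-zero.
For the products of elliptic curves over $\Q$ in
\cite[\S 5, Example 3]{SZ12} one has $\Br(X)=\Br(\Q)$, while
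$\Br(A)_2/\Br_1(A)_2\simeq(\Z/2)^4$ by \cite[Prop.~3.3]{SZ12}.

\medskip

\noindent{\bf Remark 2} The dimension of $A$ was used only to ensure that
the finite set $A_2$ contains no prime divisor, and the group law was used
only over $\ov k$. Let $Y$ be a $2$-covering of an abelian variety of
dimension at least $2$, with the involution induced by $[-1]$, and let
$X$ be the smooth quotient of the blowing-up of its fixed locus, as in
\cite{SZ17}. The proofs of Theorem \ref{main} and Corollary \ref{geom}
apply without change with $Y$ in place of $A$. In particular, they give the
isomorphism $\Br(\ov X)\simeq\Br(\ov Y)$ of \cite[Prop.~2.7]{SZ17}.

\end{document}
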